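# Short proofs of duality and the total variation limit for Orlicz denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clason and Unterberger proved a duality theorem for denoising with Orlicz regularization, and Γ-convergence of an $L\log L$ model to the Rudin–Osher–Fatemi model. We give short, direct proofs of both results. The dual solution comes from the Hahn–Banach theorem and $(L^1)^*=L^\infty$, with no Orlicz space theory. The recovery sequence is given by one linear formula, with no $BV$ extension, density theorem, truncation or diagonal argument.

## 1. The results

Two results of [CU] can be called its main theorem. One is the duality theory, which its introduction calls the central result. The other is the Γ-convergence result, the only statement labelled a theorem. We prove both under the original hypotheses.

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain and let $f\in L^2(\Omega)$. Unmarked integrals and the norms $\|\cdot\|_r$ are taken over $\Omega$.

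### Duality

Let $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$. For a.e. $x$, let it be convex, continuous and nondecreasing in $t$, with $\varphi(x,0)=0$. Assume:

- **(H1)** $\varphi(\cdot,t)\in L^1(\Omega)$ for every $t\ge0$.
- **(H2)** $\varphi(x,2t)\le C_\Delta\varphi(x,t)$ for a.e. $x$ and all $t\ge 0$.
- **(H3)** $m(t):=\operatorname{ess\,inf}_x\varphi(x,t)/t\to\infty$ as $t\to\infty$.

Put $\Phi(x,z)=\varphi(x,|z|)$. For measurable fields $w:\Omega\to\mathbb R^N$, put $\rho(w)=\int\Phi(x,w)$. Define
$$
Y=\{w:\rho(w)<\infty\},\qquad X=\{v\in L^2(\Omega)\cap W^{1,1}(\Omega):\nabla v\in Y\}.
$$
Monotonicity and (H2) give
$$
\varphi(x,s+t)\le C_\Delta\bigl(\varphi(x,s)+\varphi(x,t)\bigr),\tag{1}
$$
so $X$ and $Y$ are vector spaces. By (H1), $Y$ contains the bounded fields, and hence $C_c^\infty(\Omega)\subset X$.

The pointwise conjugate is
$$
\Phi^*(x,\xi)=\sup_z\{\xi\cdot z-\Phi(x,z)\}=\sup_{t\ge0}\{|\xi|t-\varphi(x,t)\}=\varphi^*(x,|\xi|).
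$$
By definition,
$$
\xi\cdot z\le|\xi||z|\le\Phi(x,z)+\Phi^*(x,\xi),\tag{2}
$$
and the outer terms are equal exactly when $\xi\in\partial_z\Phi(x,z)$.

Let $L^{\varphi^*}$ be the set of measurable fields $p$ with $\int\Phi^*(x,\lambda p)<\infty$ for some $\lambda>0$. For such $p$, (2) shows that $|p||w|\in L^1$ for every $w\in Y$. In particular, $p\in L^1$. Set
$$
K=\Bigl\{p\in L^{\varphi^*}:\ \operatorname{div}p\in L^2(\Omega),\ \ \int p\cdot\nabla v=-\int v\operatorname{div}p\ \text{ for all }v\in X\Bigr\}.
$$
The primal and dual objectives are
$$
\mathcal F(v)=\tfrac12\|v-f\|_2^2+\rho(\nabla v),\qquad
\mathcal D(p)=-\tfrac12\|\operatorname{div}p\|_2^2-\int f\operatorname{div}p-\int\Phi^*(x,p).
$$

**Theorem A.** *The functional $\mathcal F$ has a unique minimizer $u\in X$. The functional $\mathcal D$ attains its maximum on $K$, and $\min_X\mathcal F=\max_K\mathcal D$. A field $p\in K$ is a maximizer if and only if*
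$$
\operatorname{div}p=u-f,\qquad p(x)\in\partial_z\Phi(x,\nabla u(x))\quad\text{a.e.}\tag{3}
$$
*Where $\nabla u\neq0$, the inclusion reads $p=s\,\nabla u/|\nabla u|$ with $s\in\partial_t\varphi(x,|\nabla u|)$.*

### The total variation limit

Let $\alpha>0$, and let $\kappa$ be measurable with $0<\kappa_-\le\kappa\le\kappa_+<\infty$ a.e. For $\gamma>0$ put
$$
\varphi_\gamma(x,t)=\alpha t\Bigl(1+\gamma\log^+\frac t{\kappa(x)}\Bigr).
$$
This equals $\alpha t+\alpha\gamma\max\{0,t\log(t/\kappa)\}$, so it is convex in $t$. The bounds on $\kappa$ give (H1) and (H3), and $\log^+(2s)\le\log2+\log^+s$ gives (H2). Thus Theorem A applies to $\varphi_\gamma$.

Write $X_\gamma$ and $\mathcal F_\gamma$ for the corresponding space and functional, and let
$$
\mathcal F_0(v)=\tfrac12\|v-f\|_2^2+\alpha|Dv|(\Omega),\qquad v\in BV(\Omega)\cap L^2(\Omega).
$$
Extend $\mathcal F_\gamma$ and $\mathcal F_0$ by $+\infty$ to $L^1(\Omega)$.

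**Theorem B.**

1. *As $\gamma\downarrow0$, $\mathcal F_\gamma$ Γ-converges to $\mathcal F_0$ in $L^1(\Omega)$.*
2. *If $\gamma_n\downarrow0$ and $\sup_n\mathcal F_{\gamma_n}(v_n)<\infty$, then $(v_n)$ is precompact in $L^1$, and its cluster points lie in $BV\cap L^2$.*
3. *If $\mathcal F_\gamma(u_\gamma)\le\inf\mathcal F_\gamma+o(1)$, then $u_\gamma$ converges in $L^2$, hence in $L^1$, to the unique minimizer of $\mathcal F_0$.*

## 2. Previous proofs and what is new

Both theorems are due to Clason and Unterberger [CU], who state B(3) with $L^1$ convergence.

**Known proofs of A.** The proof in [CU] makes $X$ and $Y$ into Banach spaces and identifies $Y^*$ with $L^{\varphi^*}$, using the associate space theorem from [HH]. It then computes the conjugates of both terms of $\mathcal F$ and applies the Fenchel–Rockafellar theorem. The shortest variant I know quotes the dual space and the conjugate of $\rho$ from the classical theory [R, Ko]. This shortens the text but relies on the same results.

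**Known proofs of B.** The substantial point is the recovery sequence. In [CU] one truncates, applies a strict approximation theorem based on $BV$ extension [AFP, Proposition 3.21 and Remark 3.22], truncates again, and takes two diagonal sequences. The shortest variant I know uses the fact that a decreasing family Γ-converges to the relaxation of its pointwise limit [DM, Chapter 5]. This removes one diagonal argument, but identifying the relaxation still needs the approximation theorem.

**What is new.** Each proof below uses one observation to bypass this machinery.

- **Theorem A.** Only one linear functional has to be represented by a function, and it satisfies $|\ell(w)|\le\int a|w|$, where $a$ is the right derivative of $\varphi(x,\cdot)$ at $|\nabla u(x)|$. So $(L^1)^*=L^\infty$ suffices. We need no norm on $X$ or $Y$, no description of $Y^*$, no conjugate of an integral functional and no abstract duality theorem.
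- **Theorem B.** If a gradient is bounded by a fixed power of $1/\gamma$, the logarithmic correction costs only a factor $1+O(\gamma\log(1/\gamma))$. So a single one-sided mollification at scale $\gamma$ is already a recovery sequence. It converges in $L^2$ automatically, which removes the truncations.

The proofs also give slightly more. Theorem A holds on every bounded open set, the recovery sequence depends linearly on its target, and minimizers converge in $L^2$.

**Credit.** The ingredients are classical. I recall the use of Hahn–Banach to derive Euler–Lagrange equations for nonsmooth convex integrands from work of Cellina and coauthors, for example [BCM]. Shifted mollifiers are a standard device on Lipschitz domains; see, for example, [BL]. The cancellation $\sum_j\nabla\theta_j=0$ is used as in Anzellotti and Giaquinta [AG]. I could not search the literature, so the comparison is with the proofs known to me, and references other than [CU] are from memory.

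**Tools.** We use basic integration theory and convolution, Hahn–Banach, $(L^1)^*=L^\infty$, weak compactness in $L^2$, and Mazur's lemma. We also use two compactness theorems, both of which [CU] uses as well.

- *Dunford–Pettis.* If $\sup_n\int_{\{|w_n|>T\}}|w_n|\to0$ as $T\to\infty$, then $(w_n)$ has a weakly convergent subsequence in $L^1(\Omega;\mathbb R^N)$.
- *Rellich.* Bounded subsets of $BV(\Omega)$ are precompact in $L^1(\Omega)$. Section 5.1 shows that our construction also proves this.

## 3. Proof of Theorem A

### Step 1. The minimizer

A minimizing sequence $(u_n)$ is bounded in $L^2$, and $\rho(\nabla u_n)\le C$. Since $\varphi(x,t)/t$ is nondecreasing in $t$,
$$
\sup_n\int_{\{|\nabla u_n|>T\}}|\nabla u_n|\le \frac{C}{m(T)}\longrightarrow0\qquad(T\to\infty).
$$
Hence a subsequence of $(u_n,\nabla u_n)$ converges weakly in $L^2\times L^1$, necessarily to a pair of the form $(u,\nabla u)$.

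By Mazur's lemma, suitable convex combinations of its tails converge in norm, and then a.e. along a subsequence. They still form a minimizing sequence, by convexity. Fatou's lemma shows that $u\in X$ and that $u$ minimizes $\mathcal F$. Strict convexity gives uniqueness.

### Step 2. A field satisfying (3)

Since $\rho$ is finite and convex on the vector space $Y$, its directional derivative
$$
H(w)=\lim_{t\downarrow0}\frac{\rho(\nabla u+tw)-\rho(\nabla u)}t
$$
is finite and sublinear on $Y$, and $H(w)\le\rho(\nabla u+w)-\rho(\nabla u)$. Minimality of $u$ gives
$$
\int(f-u)v\le H(\nabla v)\qquad(v\in X).
$$
Applying this to $\pm v$ shows that the left side vanishes when $\nabla v=0$. It is therefore a linear functional of $\nabla v$. By Hahn–Banach, there is a linear $\ell:Y\to\mathbb R$ with
$$
\ell\le H\ \text{ on }Y,\qquad \ell(\nabla v)=\int(f-u)v\quad(v\in X).\tag{4}
$$

Let $a(x)\ge0$ be the right derivative of $\varphi(x,\cdot)$ at $|\nabla u(x)|$. It is measurable, being a limit of difference quotients. For $w\in Y$, the triangle inequality gives the key estimate
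$$
\pm\ell(w)\le H(\pm w)\le\lim_{t\downarrow0}\int\frac{\varphi(x,|\nabla u|+t|w|)-\varphi(x,|\nabla u|)}t=\int a|w|<\infty.\tag{5}
$$
Dominated convergence applies here: for $t\le1$ the quotient lies between $0$ and $\varphi(x,|\nabla u|+|w|)$, which is integrable by (1).

By (5), the map $aw\mapsto\ell(w)$ is a well-defined bounded functional on the subspace $aY$ of $L^1(\Omega;\mathbb R^N)$. Extend it to $L^1$, represent it by $q\in L^\infty$, and put $p=aq$. Then
$$
|p||w|\in L^1\quad\text{and}\quad\ell(w)=\int p\cdot w\qquad(w\in Y).
$$

Take $w=\chi_Ez$, with $E\subset\Omega$ measurable and $z\in\mathbb Q^N$. This gives
$$
\int_Ep\cdot z\le H(\chi_Ez)\le\int_E\bigl[\Phi(x,\nabla u+z)-\Phi(x,\nabla u)\bigr].
$$
Since $E$ is arbitrary, for a.e. $x$ we have
$$
p(x)\cdot z\le\Phi(x,\nabla u(x)+z)-\Phi(x,\nabla u(x))
$$
for all rational $z$, and hence for all $z$ by continuity. This is the inclusion in (3).

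It follows that $\Phi^*(x,p)=p\cdot\nabla u-\Phi(x,\nabla u)$ is integrable, so $p\in L^{\varphi^*}$. Finally, (4) says that $\int p\cdot\nabla v=-\int(u-f)v$ for all $v\in X$. Since $C_c^\infty(\Omega)\subset X$, we get $\operatorname{div}p=u-f$ and $p\in K$.

### Step 3. Completing the square

For every $p\in K$, the identity $\int p\cdot\nabla u=-\int u\operatorname{div}p$ gives
$$
\mathcal F(u)-\mathcal D(p)=\tfrac12\|u-f-\operatorname{div}p\|_2^2+\int\bigl[\Phi(x,\nabla u)+\Phi^*(x,p)-p\cdot\nabla u\bigr].
$$
By (2), the right side lies in $[0,\infty]$ and vanishes exactly when (3) holds. Step 2 provides a field for which it vanishes. This proves dual attainment, equality of the optimal values, and the characterization of all maximizers.

Where $\nabla u\ne0$, equality throughout (2) means that $p=|p|\,\nabla u/|\nabla u|$ and $|p|\in\partial_t\varphi(x,|\nabla u|)$. This is the radial form. ∎

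## 4. Proof of Theorem B

### Step 1. Lower bound and compactness

The functional $\mathcal F_0$ is lower semicontinuous on $L^1$. For the fidelity term this follows from Fatou's lemma. The total variation is a supremum of $L^1$-continuous functionals:
$$
|Dv|(\Omega)=\sup\Bigl\{\int v\operatorname{div}\psi:\ \psi\in C_c^1(\Omega;\mathbb R^N),\ |\psi|\le1\Bigr\}.
$$
The sublevel sets of $\mathcal F_0$ are therefore closed in $L^1$. They are bounded in $BV$, hence compact in $L^1$.

Since $\varphi_\gamma(x,t)\ge\alpha t$, we have $\mathcal F_\gamma\ge\mathcal F_0$. This proves assertion 2. It also proves the liminf inequality: if $v_n\to v$ in $L^1$, then
$$
\liminf_n\mathcal F_{\gamma_n}(v_n)\ge\liminf_n\mathcal F_0(v_n)\ge\mathcal F_0(v).
$$

### Step 2. A mollifier that stays inside Ω

Cover $\partial\Omega$ by open sets $W_1,\dots,W_J$ such that, in orthonormal coordinates depending on $j$,
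$$
\Omega\cap W_j=\{x\in W_j:x_N>g_j(x')\},
$$
where $g_j$ is $L$-Lipschitz. Put $W_0=\Omega$. Choose nonnegative $\theta_j\in C_c^\infty(W_j)$ with $\sum_{j=0}^J\theta_j=1$ on $\Omega$.

Choose nonnegative $\eta_j\in C_c^\infty(\mathbb R^N)$ of integral one. For $j\ge1$, take $\eta_j$ supported in the cone $\{z_N<-L|z'|\}$ of the $j$th coordinate system. Write $\eta_j^\gamma(z)=\gamma^{-N}\eta_j(z/\gamma)$. From now on, $\gamma$ is so small that $\operatorname{supp}\theta_j+\gamma\operatorname{supp}\eta_j\subset W_j$ for all $j$.

For $v\in BV(\Omega)$, define
$$
S_\gamma v=\sum_{j=0}^J\eta_j^\gamma*(\theta_jv)\in C_c^\infty(\mathbb R^N).
$$
In convolutions, functions and measures on $\Omega$ are extended by zero. In particular, $Dv$ always denotes the derivative inside $\Omega$.

For each $x\in\Omega$, the function $\psi(y)=\theta_j(y)\eta_j^\gamma(x-y)$ belongs to $C_c^\infty(\Omega)$. This is clear for $j=0$. For $j\ge1$ and $y\in\operatorname{supp}\psi$, we have $y\in W_j$ and $x=y+\gamma z\in W_j$ for some $z\in\operatorname{supp}\eta_j$. Thus
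$$
y_N=x_N-\gamma z_N>g_j(x')+\gamma L|z'|\ge g_j(y'),
$$
so $y\in\Omega$.

We may therefore use $\psi$ in the defining identity $\int\psi\,dDv=-\int v\nabla\psi$. The result is
$$
\nabla\bigl(\eta_j^\gamma*(\theta_jv)\bigr)=\eta_j^\gamma*(\theta_jDv)+\eta_j^\gamma*(v\nabla\theta_j)\qquad\text{in }\Omega.\tag{6}
$$

### Step 3. The recovery sequence

If $\mathcal F_0(v)=\infty$, the constant sequence is a recovery sequence. So let $v\in BV\cap L^2$. Then $S_\gamma v\in X_\gamma$, and the basic properties of convolution give
$$
S_\gamma v\to\sum_j\theta_jv=v\ \text{ in }L^2,\qquad\|\nabla S_\gamma v\|_\infty\le C\gamma^{-N-1},
$$
with $C$ independent of $\gamma$.

Sum (6) over $j$. The first terms on the right have total $L^1$ norm at most $\sum_j\int\theta_j\,d|Dv|=|Dv|(\Omega)$. The sum of the second terms tends in $L^1$ to $v\sum_j\nabla\theta_j=0$. Hence $\|\nabla S_\gamma v\|_1\le|Dv|(\Omega)+o(1)$, and
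$$
\int\varphi_\gamma(x,|\nabla S_\gamma v|)\le\alpha\Bigl(1+\gamma\log^+\frac{C}{\kappa_-\gamma^{N+1}}\Bigr)\bigl(|Dv|(\Omega)+o(1)\bigr)\longrightarrow\alpha|Dv|(\Omega).
$$
Thus $\limsup_{\gamma\downarrow0}\mathcal F_\gamma(S_\gamma v)\le\mathcal F_0(v)$. This proves assertion 1.

### Step 4. Minimizers

By Step 1, $\mathcal F_0$ has a minimizer $u_0$. The inequality $\mathcal F_0(u_0)\le\mathcal F_0\bigl(\frac{u_0+v}2\bigr)$, convexity of the total variation and the parallelogram law give
$$
\tfrac14\|v-u_0\|_2^2\le\mathcal F_0(v)-\mathcal F_0(u_0)\qquad(v\in BV\cap L^2).
$$
So $u_0$ is unique. For $u_\gamma$ as in assertion 3,
$$
\tfrac14\|u_\gamma-u_0\|_2^2\le\mathcal F_\gamma(u_\gamma)-\mathcal F_0(u_0)\le\mathcal F_\gamma(S_\gamma u_0)-\mathcal F_0(u_0)+o(1).
$$
By Step 3, $u_\gamma\to u_0$ in $L^2$. ∎

## 5. Two complements

The proofs of Theorems A and B are complete. This section reproves the quoted $BV$ compactness theorem and matches our dual problem with the abstract one in [CU].

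### 5.1. Formula (6) also gives Rellich's theorem

The derivation of (6) used only the smoothness and support of $\eta_j$. So (6) also holds for the kernels $\zeta_{ji}(z)=z_i\eta_j(z)$. Since $\partial_\gamma\eta_j^\gamma=-\sum_i\partial_i(\zeta_{ji}^\gamma)$, it follows that
$$
\|\partial_\gamma S_\gamma v\|_1\le C\|v\|_{BV},\qquad\text{where }\|v\|_{BV}=\|v\|_1+|Dv|(\Omega)
$$
and $C$ is independent of $v$ and $\gamma$. Integrating in $\gamma$ gives $\|S_\gamma v-v\|_1\le C\gamma\|v\|_{BV}$.

For fixed $\gamma$, the Arzelà–Ascoli theorem shows that $S_\gamma$ maps $L^1$-bounded sets to precompact subsets of $C(\overline\Omega)$. Hence bounded subsets of $BV(\Omega)$ are totally bounded in $L^1(\Omega)$.

### 5.2. The problem $\max_K\mathcal D$ is the abstract Fenchel dual

This identification was not needed above. We include a condensed form of the classical argument (cf. [R, CU]) because [CU] states its dual problem in these terms.

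Give $Y$ the Luxemburg norm $\inf\{\lambda>0:\rho(w/\lambda)\le1\}$. The abstract dual objective on $Y^*$ is
$$
\widehat{\mathcal D}(\ell)=\inf_{v\in X}\bigl\{\tfrac12\|v-f\|_2^2+\ell(\nabla v)\bigr\}-\rho^*(\ell),\qquad\rho^*(\ell)=\sup_{w\in Y}\{\ell(w)-\rho(w)\}.
$$
By (2), each $p\in K$ defines an element $\ell_p(w)=\int p\cdot w$ of $Y^*$.

**Claim.** *We have $\widehat{\mathcal D}(\ell_p)=\mathcal D(p)$ for $p\in K$, and $\widehat{\mathcal D}=-\infty$ on the rest of $Y^*$.*

*Proof.* Suppose that $p\in L^1$ represents $\ell$ on simple fields. Enumerate $\mathbb Q^N$ as $z_1=0,z_2,\dots$, and let $w_n(x)$ be the first of $z_1,\dots,z_n$ that maximizes $p(x)\cdot z-\Phi(x,z)$. Testing with the simple fields $w_n$ and using monotone convergence gives
$$
\int\Phi^*(x,p)\le\rho^*(\ell).\tag{7}
$$

If $\ell=\ell_p$ with $p\in K$, then (2) gives equality in (7). Since $X$ is dense in $L^2$, the infimum in $\widehat{\mathcal D}(\ell_p)$ equals $-\frac12\|\operatorname{div}p\|_2^2-\int f\operatorname{div}p$. This proves the first assertion.

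Now suppose that $\widehat{\mathcal D}(\ell)>-\infty$, so that both its terms are finite. For every $t>0$,
$$
|\ell(w)|\le\frac{\rho^*(\ell)+\rho(tw)}{t}.
$$
Hence $\ell(w_n)\to0$ whenever $w_n\to0$ a.e. and $|w_n|\le|w|$ for some $w\in Y$: use dominated convergence, then let $t\to\infty$.

Each set function $E\mapsto\ell(\chi_Ee_i)$ is therefore countably additive, and it vanishes on null sets. By Radon–Nikodym, some $p\in L^1$ represents $\ell$ on simple fields. By (7), $p\in L^{\varphi^*}$. Dominated approximation by simple fields now extends the representation to all of $Y$.

Finally, finiteness of the infimum shows that $v\mapsto\ell(\nabla v)$ is bounded on $\{v\in X:\|v\|_2\le1\}$. So $\int p\cdot\nabla v=-\int gv$ on $X$ for some $g\in L^2$. This says that $\operatorname{div}p=g$ and $p\in K$. ∎
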